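\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ta}{\widetilde a}
\newcommand{\tw}{\widetilde w}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Homogenization of the $p$-Laplace equation with a local defect,\\ without non-degeneracy of the correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $p$-Laplace equation whose coefficient is the sum of a periodic function and a defect in $L^q(\R^d)$. Wolf constructed the correctors for $p\ge2$ and $q\le p'$, and proved that the two-scale expansion converges under a non-degeneracy assumption on the periodic correctors. We remove that assumption and treat every $1<p<\infty$, every $q<\infty$ and every dimension. The main tool is a Lipschitz estimate, uniform in the period, which is new even without a defect. For $q\le2$, and in some other cases, the correctors are unique and continuous with respect to the direction. If moreover $2\le p\le4$, or if $p\ge2$, $d\le3$ and the periodic coefficient is Lipschitz, then for bounded right-hand sides the expansion of the gradient converges locally uniformly, including at the defect.
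\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain, $1<p<\infty$ and $f\in L^{p'}(\Omega)$. Our subject is the limit $\eps\to0$ in
\begin{equation}\label{eq:main}
-\Div\Big(a\Big(\frac{\cdot}{\eps}\Big)|\nabla u_\eps|^{p-2}\nabla u_\eps\Big)=f\quad\text{in }\Omega,\qquad u_\eps\in W^{1,p}_0(\Omega),
\end{equation}
where $a=a^\per+\ta$, the function $a^\per$ is $\Z^d$-periodic and $\ta\in L^q(\R^d)$. When $\ta=0$, the homogenized limit $u^*$ was identified in \cite{FM}, and the strong convergence of the two-scale expansion is due to \cite{DMD}. To describe $\nabla u_\eps$ near the defect, one needs a strictly sublinear solution $w_\xi$ of
\begin{equation}\label{eq:cor}
-\Div\big(a\,|\xi+\nabla w_\xi|^{p-2}(\xi+\nabla w_\xi)\big)=0\quad\text{in }\R^d.
\end{equation}
For $p=2$, such correctors exist for all $q<\infty$ \cite{BLL12,BLL18}, and rates of convergence are given in \cite{BJL}.

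The nonlinear problem was studied by Wolf \cite{W}, for $p\ge2$, Lipschitz coefficients and $q\le p'$. He builds $w_\xi$ by minimization. He then proves the continuity of $\xi\mapsto\nabla w_\xi$ and the convergence of the expansion under the assumption that $\xi+\nabla w_\xi^\per$ never vanishes, or that it satisfies a weighted Poincar\'e inequality \cite[Theorems 2.4, 2.7 and 2.8]{W}. The existence of correctors for $q>2$ is left open in \cite[Remark 2.10]{W}.

One obstacle is that the homogenized operator is not known to be strongly monotone (see the discussions in \cite{CG,KS}), so that the method of Avellaneda and Lin \cite{AL87} does not apply directly. For $\ta=0$, the best uniform estimates we know of are those of Koch and Sch\"affner \cite[Theorems 1.2 and 1.3]{KS}. They bound $\nabla u_\eps$ in $L^s_{\rm loc}$ for all $s<\infty$. They reach $s=\infty$ only for non-degenerate operators, which excludes \eqref{eq:main} when $p\neq2$.

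\medskip

In this paper we construct the correctors and prove the strong convergence for all $1<p<\infty$ and $q<\infty$, with no assumption on the periodic correctors. We also obtain the endpoint $s=\infty$ for \eqref{eq:main}, with or without a defect. This leads to uniform convergence of the gradients, which \cite{W} proves in dimension one.

The Lipschitz estimate does not use the homogenized equation. We run a De Giorgi iteration on the differences $v(\cdot+e)-v$, where $e$ is a period, and we compensate for the degeneracy by using all the shifts $2^je$ at once. Differences along periods were used for Liouville theorems by Moser and Struwe \cite{MS}. The iteration is related to the Moser iteration on difference quotients of \cite{KS} and to the fractional De Giorgi method of \cite{Min}. The defect is handled by a dyadic comparison argument, as is usual in nonlinear potential theory.

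Our three-dimensional result uses the level-set method of Stern \cite{St}. According to \cite{Kim}, a weighted Hessian estimate for $p$-harmonic functions in $\R^3$, based on the curvature of level surfaces, is stated in an unrefereed manuscript of Jin. We have not seen that manuscript, and we prove the variable-coefficient estimate that we need.

\medskip

Section~\ref{s:res} contains the statements. Sections~\ref{s:per} and~\ref{s:lip} establish the regularity estimates, first without and then with the defect. The correctors are built in Section~\ref{s:ex} and studied in Section~\ref{s:prop}. Section~\ref{s:hom} deals with convergence and Section~\ref{s:op} with the homogenized operator. The classical estimates that we use are listed in Appendix~\ref{s:app}.

\section{Main results}\label{s:res}

\subsection{Notations}

We write $Q=(-\frac12,\frac12)^d$, and $B_r(x)$ for the open ball, with $B_r=B_r(0)$. If $B$ is a ball, $tB$ is the concentric ball dilated by $t$. We set $\delta_kv=v(\cdot+k)-v$ and
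\[
A(X)=|X|^{p-2}X,\qquad D(X,Y)=(A(X)-A(Y))\cdot(X-Y),\qquad p_+=\max(2,p),\quad p_-=\min(2,p).
\]
The function $M_\eps\phi$ equals the mean of $\phi$ on each cube $\eps(k+Q)\subset\Omega$, $k\in\Z^d$, and vanishes elsewhere. The following assumptions are in force throughout.

\medskip
\textbf{(A1)} $\lambda^{-1}\le a\le\lambda$ and $\lambda^{-1}\le a^\per\le\lambda$ for some $\lambda\ge1$.

\textbf{(A2)} $a,a^\per\in C^{0,\alpha_0}(\R^d)$ for some $\alpha_0\in(0,1]$.

\textbf{(A3)} $\ta\in L^q(\R^d)$ for some $1<q<\infty$.
\medskip

\noindent Since $\ta$ is bounded, this includes $\ta\in L^1$. Unless otherwise stated, the constants $C,c>0$ and the exponents $\alpha,\gamma\in(0,1)$ depend only on $d$, $p$ and the quantities in (A1)--(A3). The exponent $\gamma$ may decrease from line to line; it is only applied to bounded quantities.

We measure the defect by its maximal function
\[
\mu(x)=\sup_{t>0}\fint_{B_t(x)}|\ta|.
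\]
By (A2) and (A3), $\ta$ tends to zero at infinity and $\fint_{B_t(x)}|\ta|\le Ct^{-d/q}$. Hence $\mu$ is bounded and tends to zero at infinity. By the Hardy--Littlewood theorem, $\mu\in L^q(\R^d)$.

\subsection{The periodic case}

We call $\Div(a^\per A(\nabla v))=0$ the \emph{periodic equation}. For $\xi\in\R^d$, it has a solution $U_\xi(x)=\xi\cdot x+w_\xi^\per(x)$ with $w^\per_\xi$ periodic, unique up to a constant. The homogenized problem is
\[
-\Div A^*(\nabla u^*)=f,\quad u^*\in W_0^{1,p}(\Omega),\qquad A^*(\xi)=\int_Qa^\per A(\nabla U_\xi).
\]
The next facts are known. The first follows from uniqueness, \eqref{eq:loc} and Ascoli's theorem. The second is proved in \cite{FM} and \cite[Theorem 2.1]{DMD}.

\begin{proposition}\label{p:known}
\begin{enumerate}[label=(\roman*)]
\item We have $\nabla U_{t\xi}=t\nabla U_\xi$ and $\|\nabla U_\xi\|_{C^{0,\alpha}}\le C|\xi|$. The map $\xi\mapsto\nabla U_\xi$ is continuous with values in $L^\infty$.
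\item Let $u_\eps^\per$ solve \eqref{eq:main} with $a^\per$ in place of $a$. Then $u^\per_\eps\rightharpoonup u^*$ in $W^{1,p}(\Omega)$, $a^\per(\cdot/\eps)A(\nabla u^\per_\eps)\rightharpoonup A^*(\nabla u^*)$ in $L^{p'}(\Omega)$, and $\nabla u_\eps^\per-\nabla U_{M_\eps\nabla u^*}(\cdot/\eps)\to0$ in $L^p(\Omega)$.
\end{enumerate}
\end{proposition}

The non-degeneracy assumption of \cite{W} is equivalent to the following one. We impose it only where it is explicitly mentioned.

\medskip
\textbf{(A4)} For every $\xi\ne0$, the field $\nabla U_\xi$ does not vanish.
\medskip

\begin{theorem}[The homogenized operator]\label{t:op}
Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $2\le p\le4$;
\item $p\ge2$, $d\le3$ and $a^\per$ is Lipschitz continuous;
\item (A4) holds.
\end{enumerate}
Then there are $c,C>0$, depending on $d$, $p$ and $a^\per$, such that for all $\xi\neq\eta$,
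\begin{equation}\label{eq:strong}
\begin{aligned}
(A^*(\xi)-A^*(\eta))\cdot(\xi-\eta)&\ge c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|A^*(\xi)-A^*(\eta)|&\le C(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{aligned}
\end{equation}
Consequently $u^*\in C^1(\Omega)$ if $f\in L^\infty(\Omega)$.
\end{theorem}

\subsection{Results in the non-periodic case}

\begin{definition}
A \emph{corrector in the direction $\xi$} is a solution $w\in W^{1,p}_{\rm loc}(\R^d)$ of \eqref{eq:cor} such that $w(x)=o(|x|)$ as $|x|\to\infty$. We write $\tw=w-w_\xi^\per$. Uniqueness is always meant up to an additive constant.
\end{definition}

\begin{theorem}[Existence of the correctors]\label{t:ex}
For every $\xi\in\R^d$ there is a corrector in the direction $\xi$. Every such corrector satisfies
\begin{equation}\label{eq:pointwise}
\|\nabla w\|_{C^{0,\alpha}(\R^d)}\le C|\xi|,\qquad|\nabla\tw(x)|\le C|\xi|\,\mu(x)^\gamma\quad\text{for all }x\in\R^d.
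\end{equation}
In particular $\nabla\tw$ tends to zero at infinity, and $\|\nabla\tw\|_{L^r(\R^d)}\le C|\xi|$ for $r=q/\gamma$.
\end{theorem}

For $\ta=0$ this is a Liouville theorem: the only entire solutions of the periodic equation of the form $\xi\cdot x+o(|x|)$ are the functions $U_\xi+c$.

\begin{theorem}[Uniqueness and continuity]\label{t:un}
Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $q\le2$;
\item $2<q<2d/p_+$;
\item (A4) holds.
\end{enumerate}
Then the corrector $w_\xi$ is unique for every $\xi$. The map $\xi\mapsto\nabla\tw_\xi$ is homogeneous of degree one, and continuous with values in $L^r\cap L^\infty(\R^d)$. In case (b), $\tw_\xi$ has a finite limit at infinity. In case (c), $\nabla\tw_\xi\in L^q(\R^d)$.
\end{theorem}

Case (a) contains the setting of \cite{W}. The perturbation constructed there has a uniformly continuous gradient in $L^p$, so it is strictly sublinear and coincides with our $\tw_\xi$.

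\begin{theorem}[Uniform Lipschitz estimate]\label{t:lip}
Let $u\in W^{1,p}(B_{2R}(x))$ solve $-\Div(a(\cdot/\eps)A(\nabla u))=f$ with $f$ bounded. Then, with $C$ independent of $x$, $R$ and $\eps$,
\[
\sup_{B_R(x)}|\nabla u|\le C\Big(\fint_{B_{2R}(x)}|\nabla u|^p\Big)^{1/p}+C\big(R\|f\|_\infty\big)^{1/(p-1)}.
\]
\end{theorem}

Our main result is the following.

\begin{theorem}[Homogenization]\label{t:hom}
For each $\xi$, choose any corrector $w_\xi$ in the direction $\xi$. Let $u_\eps$ solve \eqref{eq:main}.
\begin{enumerate}[label=(\roman*)]
\item We have $u_\eps\rightharpoonup u^*$ in $W^{1,p}(\Omega)$, $a(\cdot/\eps)A(\nabla u_\eps)\rightharpoonup A^*(\nabla u^*)$ in $L^{p'}(\Omega)$, and
\begin{equation}\label{eq:cv}
\nabla u_\eps-\nabla u^*-\nabla w_{M_\eps\nabla u^*}\Big(\frac\cdot\eps\Big)\longrightarrow0\quad\text{in }L^p(\Omega).
\end{equation}
The same holds with $w^\per_\xi$ in place of $w_\xi$.
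\end{enumerate}
Assume in addition that $f\in L^\infty(\Omega)$.
\begin{enumerate}[label=(\roman*),resume]
\item The function $u^*$ is locally Lipschitz, and \eqref{eq:cv} holds in $L^s_{\rm loc}(\Omega)$ for all $s<\infty$.
\item If $0\in\Omega$ and $u^*$ is differentiable at $0$, the family $\nabla u_\eps(\eps\,\cdot)$ is relatively compact for local uniform convergence as $\eps\to0$. Its limit points have the form $\xi+\nabla w$, where $w$ is a corrector in the direction $\xi=\nabla u^*(0)$.
\item Let $K\subset\Omega$ be a compact set at each point of which $u^*$ is differentiable. If $0\notin K$, or if one of the assumptions of Theorem~\ref{t:un} holds, then
\begin{equation}\label{eq:unif}
\sup_{x\in K}\Big|\nabla u_\eps(x)-\nabla u^*(x)-\nabla w_{\nabla u^*(x)}\Big(\frac x\eps\Big)\Big|\longrightarrow0.
\end{equation}
\end{enumerate}
\end{theorem}

Combining Theorems~\ref{t:op}, \ref{t:un} and~\ref{t:hom}, we obtain:

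\begin{corollary}
Let $p\ge2$, $\ta\in L^2(\R^d)$, $f\in L^\infty(\Omega)$, and let $a^\per$ be Lipschitz. If $d\le3$ or $p\le4$, then \eqref{eq:unif} holds for every compact $K\subset\Omega$. Under (A4), the same is true for all $1<p<\infty$ and $q<\infty$.
\end{corollary}

\subsection{Comments on the assumptions}

As recalled in \cite[Section 2.4]{W}, (A4) holds in dimension one, for laminates and, in the setting of that paper, in dimension two \cite{CS}. It cannot be expected in general when $d\ge3$: already for $p=2$, the determinant of the corrector matrix may change sign \cite{BMN}.

Theorems~\ref{t:ex}, \ref{t:lip} and~\ref{t:hom}(i)--(iii) need nothing beyond (A1)--(A3). Part (iii) shows why the non-periodic corrector matters: \eqref{eq:unif} fails near the origin with $w^\per_\xi$ in place of $w_\xi$, unless $w^\per_{\nabla u^*(0)}$ itself solves \eqref{eq:cor}.

Some questions remain open. We do not know whether the corrector is unique for large $q$ when $\nabla U_\xi$ has zeros, or whether \eqref{eq:strong} holds when $p>4$ and $d\ge4$. Without (A4), we do not claim that the exponent $r$ is optimal, and the continuity in Theorem~\ref{t:un} is only qualitative.

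\section{Estimates for the periodic equation}\label{s:per}

Translates of $a^\per$ satisfy the same assumptions as $a^\per$, so the balls in this section may have any center. The first lemma is the core of the paper. Its constant does not depend on $R$.

\begin{lemma}\label{l:DG}
Let $R\ge2$, and let $v$ solve the periodic equation in $B_{2R}$ with $|\nabla v|\le L$. Let $e$ be a vector of the canonical basis and $|\kappa|\le L$. Then
\[
\sup_{B_{R/2}}(\delta_ev-\kappa)_+\le C(L)\Big(\fint_{B_R}(\delta_ev-\kappa)_+\Big)^\theta,\qquad\theta=\frac{p_-}{dp_++p_-}.
\]
\end{lemma}

\begin{proof}
By homogeneity we take $L=1$. We replace $v$ by $v(R\,\cdot)/R$. The equation then holds in $B_2$, and its coefficient has period $\eps=1/R\le\frac12$. For $h\in\{\eps,2\eps,4\eps,\dots\}$ with $h\le\frac12$, and for a level $\kappa\ge-1$, we set
\[
z_h=h^{-1}\delta_{he}v,\qquad\phi_h=(z_h-\kappa)_+\in[0,2],\qquad\phi=\phi_\eps.
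\]
Fix $\frac12\le\rho<\rho+\ell\le1$. Put $Y=\int_{B_{\rho+\ell}}\phi$ and $\sigma=p_-/p_+\in(0,1]$.

\medskip
\underline{Step 1.} We claim that, if $h=\eps$ or $h\le\ell/4$,
\begin{equation}\label{eq:cacc}
h\|\nabla\phi_h\|_{L^{p_+}(B_{\rho+\ell/2})}\le C(h/\ell)^\sigma Y^{1/p_+}.
\end{equation}
The function $z_h$ is the mean of the translates $z_\eps(\cdot+j\eps e)$, $0\le j<h/\eps$. By convexity, $\int_{B_{\rho+3\ell/4}}\phi_h\le Y$.

Let $\eta$ be a cut-off function supported in $B_{\rho+3\ell/4}$, equal to $1$ on $B_{\rho+\ell/2}$, with $|\nabla\eta|\le C/\ell$. The functions $v$ and $v(\cdot+he)$ solve the same equation. We test the difference of the two equations with $\eta^{p_-}\phi_h$. Set
\[
I=\int_{\{\phi_h>0\}}\eta^{p_-}D(\nabla v(\cdot+he),\nabla v).
\]
Then \eqref{eq:bdd} and H\"older's inequality give
\[
\frac Ih\le\frac C\ell\int\eta^{p_--1}\phi_h\,|\delta_{he}A(\nabla v)|\le\frac C\ell\,I^{1-1/p_-}\Big(\int_{B_{\rho+3\ell/4}}\phi_h^{p_-}\Big)^{1/p_-}.
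\]
Since $\phi_h\le2$, we get $I\le C(h/\ell)^{p_-}Y$. As $h\nabla\phi_h=1_{\{\phi_h>0\}}\delta_{he}\nabla v$, estimate \eqref{eq:cacc} follows from \eqref{eq:bdd}.

\medskip
\underline{Step 2.} Write $\psi^t(x)=\fint_{B_t(x)}\psi$. We claim that
\begin{equation}\label{eq:frac}
\|\phi-\phi^t\|_{L^{p_+}(B_\rho)}\le C(t/\ell)^\sigma Y^{1/p_+}\qquad\text{for }0<t\le\ell/4.
\end{equation}
If $t\le\eps$, the left-hand side is at most $t\|\nabla\phi\|_{L^{p_+}(B_{\rho+t})}$. We conclude by \eqref{eq:cacc}, because $t/\eps\le(t/\eps)^\sigma$.

If $t>\eps$, choose $h$ with $h\le t<2h$. For $h'<h$ we have $z_{2h'}=\frac12(z_{h'}+z_{h'}(\cdot+h'e))$. Since $z\mapsto(z-\kappa)_+$ is monotone, $\phi_{2h'}$ lies between $\phi_{h'}$ and $\phi_{h'}(\cdot+h'e)$. Hence
\[
\|\phi_{2h'}-\phi_{h'}\|_{L^{p_+}(B_{\rho+\ell/4})}\le h'\|\nabla\phi_{h'}\|_{L^{p_+}(B_{\rho+\ell/2})}.
\]
We sum \eqref{eq:cacc} over $h'=\eps,2\eps,\dots,h/2$. The series is geometric, so
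\[
\|\phi-\phi_h\|_{L^{p_+}(B_{\rho+\ell/4})}\le C(h/\ell)^\sigma Y^{1/p_+}.
\]
Now write $\phi-\phi^t=(\phi-\phi_h)-(\phi-\phi_h)^t+(\phi_h-\phi_h^t)$, and bound the last term by \eqref{eq:cacc}. This proves \eqref{eq:frac}.

\medskip
\underline{Step 3.} Assume $Y>0$, let $0<\tau\le2$, and define $t$ by $|B_t|=2Y/\tau$. If $t\le\ell/4$, then $\phi^t\le\tau/2$ on $B_\rho$, and \eqref{eq:frac} yields
\[
|\{\phi>\tau\}\cap B_\rho|\le C\tau^{-p_+}(t/\ell)^{p_-}Y.
\]
If $t>\ell/4$, the same bound follows from Markov's inequality. With $N=p_++p_-/d$, we deduce
\[
\int_{B_\rho}(\phi-\tau)_+\le C\tau^{-N}\ell^{-p_-}Y^{1+p_-/d}.
\]
This is trivially true for $\tau>2$ or $Y=0$.

For $H>0$, take the levels $\kappa_j=\kappa+H(1-2^{-j})$ and the radii $\rho_j=\frac12+2^{-j-1}$. The integrals $Y_j=\int_{B_{\rho_j}}(z_\eps-\kappa_j)_+$ satisfy
\[
Y_{j+1}\le C\,2^{j(N+p_-)}H^{-N}Y_j^{1+p_-/d}.
\]
Therefore $Y_j\to0$ as soon as $H\ge CY_0^{p_-/(Nd)}=CY_0^\theta$ \cite[Lemma 7.1]{G}. For such $H$, we have $z_\eps\le\kappa+H$ on $B_{1/2}$.
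\end{proof}

The second lemma passes from differences to gradients. We set $r_0=d+2$.

\begin{lemma}\label{l:cell}
Let $v$ solve the periodic equation in $B_{2r_0}$, with $|\nabla v|\le L$, and let $|\xi|\le L$. If $|\delta_{e_i}v-\xi_i|\le\tau$ on $B_{r_0}$ for $1\le i\le d$, then $|\nabla v-\nabla U_\xi|\le C(L)\tau^\gamma$ on $Q$.
\end{lemma}

\begin{proof}
We may assume $\tau\le1$. Set $z=v-U_\xi$, normalized by $z(0)=0$, and $J=a^\per(A(\nabla v)-A(\nabla U_\xi))$. By \eqref{eq:loc}, $\nabla z$ is bounded in $C^{0,\alpha}(B_{r_0+1})$.

Since $|\delta_{e_i}z|\le\tau$, interpolation \eqref{eq:interp} gives $|\delta_{e_i}\nabla v|=|\nabla\delta_{e_i}z|\le C\tau^\gamma$ on $B_{r_0}$. The functions $a^\per$ and $\nabla U_\xi$ are periodic and $A$ is locally H\"older continuous, so $|\delta_{e_i}J|\le C\tau^\gamma$ as well. The field $J$ is continuous and divergence-free. Hence
\[
\int_Qa^\per D(\nabla v,\nabla U_\xi)=\int_QJ\cdot\nabla z=\sum_{i=1}^d\int_{\partial Q\cap\{x_i=-1/2\}}\delta_{e_i}(zJ_i)\le C\tau^\gamma.
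\]
We conclude by \eqref{eq:bdd} and \eqref{eq:interp}.
\end{proof}

\begin{proposition}\label{p:lipper}
If $R>0$ and $v\in W^{1,p}(B_{2R})$ solves the periodic equation, then
\[
\sup_{B_R}|\nabla v|\le C\Big(\fint_{B_{2R}}|\nabla v|^p\Big)^{1/p}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:loc}, $\nabla v$ is continuous. Let $B_{2t}(x)\Subset B_{2R}$, and set
\[
M=\sup_{B_{2t}(x)}|\nabla v|,\qquad N=\Big(\fint_{B_{2t}(x)}|\nabla v|^p\Big)^{1/p}.
\]
Suppose that $t\ge2r_0$ and $M>0$. Lemma~\ref{l:DG}, applied to $\pm v/M$ with $\kappa=0$, gives $|\delta_{e_i}v|\le CM(N/M)^\theta$ on $B_{r_0}(x)$. Lemma~\ref{l:cell} with $\xi=0$ then gives
\[
|\nabla v(x)|\le CM^{1-\gamma}N^\gamma\le\tfrac12M+CN.
\]
If $t<2r_0$, the final bound follows from \eqref{eq:loc}. Thus, for $R\le\rho<\rho'\le3R/2$,
\[
\sup_{B_\rho}|\nabla v|\le\frac12\sup_{B_{\rho'}}|\nabla v|+C\Big(\frac R{\rho'-\rho}\Big)^{d/p}\Big(\fint_{B_{2R}}|\nabla v|^p\Big)^{1/p}.
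\]
The first term on the right is absorbed by the iteration lemma \cite[Lemma 6.1]{G}.
\end{proof}

\section{Estimates with a defect: proof of Theorem~\ref{t:lip}}\label{s:lip}

In this section $u$ is a solution of
\begin{equation}\label{eq:micro}
-\Div(aA(\nabla u))=f,\qquad f\in L^\infty,
\end{equation}
and $R_0=16r_0$.

\subsection{Comparison across scales}

\begin{lemma}\label{l:scales}
Let $\rho\ge R_0$, $R=2^n\rho$ with $n\ge0$ an integer, and let $u$ solve \eqref{eq:micro} in $B_{2R}(x)$. Assume that $|\xi|\le1$, $R\|f\|_\infty\le1$, and $\fint_{B_t(x)}|\nabla u|^p\le1$ for $\rho\le t\le2R$. Set
\[
\mathcal E=\fint_{B_R(x)}|\nabla u-\nabla U_\xi|+R\|f\|_\infty+\sup_{t\ge\rho}\fint_{B_t(x)}|\ta|.
\]
Then
\[
\Big(\fint_{B_{\rho/16}(x)}|\nabla u-\nabla U_\xi|^p\Big)^{1/p}\le C\mathcal E^\gamma.
\]
If $\rho\le2R_0$, then also $|\nabla u(x)-\nabla U_\xi(x)|\le C\mathcal E^\gamma$.
\end{lemma}

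\begin{proof}
For $0\le j\le n$, put $t_j=2^{-j}R$ and $B^j=B_{t_j}(x)$. Let $v_j\in u+W^{1,p}_0(B^j)$ solve the periodic equation. By minimality, $\fint_{B^j}|\nabla v_j|^p\le\lambda^2$. By Proposition~\ref{p:lipper}, $|\nabla v_j|\le L$ on $\frac12B^j$ for some constant $L\ge1$.

Testing both equations with $u-v_j$ gives
\[
\fint_{B^j}D(\nabla u,\nabla v_j)\le C\Big(\fint_{B^j}|\ta|^{p'}|\nabla u|^p\Big)^{1/p'}+Ct_j\|f\|_\infty.
\]
From H\"older's inequality, the Meyers estimate \eqref{eq:meyers}, the boundedness of $\ta$ and \eqref{eq:int}, we deduce
\[
\omega_j:=\Big(\fint_{B^j}|\nabla u-\nabla v_j|^p\Big)^{1/p}\le C\Big(\fint_{B^j}|\ta|+t_j\|f\|_\infty\Big)^\gamma.
\]
Now $\fint_{B^j}|\ta|\le C\mathcal E^{1/2}t_j^{-d/(2q)}$ and $t_j\|f\|_\infty\le2^{-j}\mathcal E$. Since $t_n\ge1$, summing two geometric series gives
\begin{equation}\label{eq:sum}
\sum_{j=0}^n\omega_j^\theta\le C\mathcal E^\gamma.
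\end{equation}

Fix a basis vector $e$, and set $m_j=\sup_{\frac18B^j}(\delta_ev_j-\xi\cdot e)_+$. Recall that $\delta_eU_\xi=\xi\cdot e$. Lemma~\ref{l:DG} on $\frac14B^0$ gives $m_0\le C(\omega_0+\mathcal E)^\theta$.

Next we apply Lemma~\ref{l:DG} to $v_{j+1}$ on $\frac14B^{j+1}=\frac18B^j$, at the level $\kappa=\xi\cdot e+m_j\in[-L,L]$. On this ball $\delta_ev_j\le\kappa$, so that $(\delta_ev_{j+1}-\kappa)_+\le|\delta_e(v_{j+1}-v_j)|$. The mean of the latter function is at most $C(\omega_j+\omega_{j+1})$. Therefore
\[
m_{j+1}\le m_j+C(\omega_j+\omega_{j+1})^\theta.
\]
No constant multiplies $m_j$, so \eqref{eq:sum} gives $m_n\le C\mathcal E^\gamma$.

The same argument applies to $-u$ and $-\xi$. Thus $|\delta_ev_n-\xi\cdot e|\le C\mathcal E^\gamma$ on $B_{\rho/8}(x)$. Lemma~\ref{l:cell}, centered at each point of $B_{\rho/16}(x)$, yields $|\nabla v_n-\nabla U_\xi|\le C\mathcal E^\gamma$ on that ball. Together with the bound on $\omega_n$, this proves the first assertion. The second follows from it by \eqref{eq:loc} and \eqref{eq:interp}.
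\end{proof}

\subsection{Proof of Theorem~\ref{t:lip}}

By scaling we take $\eps=1$, and it suffices to bound $|\nabla u|$ at the center $x$. Set
\[
N_t=\Big(\fint_{B_t(x)}|\nabla u|^p\Big)^{1/p},\qquad F=(R\|f\|_\infty)^{1/(p-1)},\qquad N=N_{2R}+F.
\]
Let $\rho_*\ge R_0$ be a constant to be chosen. If $R\le\rho_*$, we use \eqref{eq:loc}. Otherwise let $M=F+\sup_{\rho_*\le t\le2R}N_t$, which we may assume positive. Note that $N\le M$.

For each $\rho=2^{-n}R\ge\rho_*$, Lemma~\ref{l:scales} applied to $u/M$ with $\xi=0$ gives
\[
N_{\rho/16}\le CM\big((N/M)^\gamma+\rho_*^{-\gamma d/q}\big).
\]
Every $t\in[\rho_*,R/16]$ lies in $(\rho/32,\rho/16]$ for such a $\rho$. For $t>R/16$ we have $N_t\le CN$. Hence
\[
M\le CN+CM^{1-\gamma}N^\gamma+C\rho_*^{-\gamma d/q}M,
\]
with $C$ independent of $\rho_*$. We fix $\rho_*$ large and obtain $M\le CN$. Estimate \eqref{eq:loc} on $B_{\rho_*}(x)$ then gives $|\nabla u(x)|\le CN$. \qed

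\subsection{Flat solutions}

\begin{proposition}\label{p:flat}
Let $R\ge R_0$, and let $u$ solve \eqref{eq:micro} in $B_{4R}(x_0)$. Assume that $|\nabla u|$, $|\xi|$ and $R\|f\|_\infty$ are at most $L$. Then for all $x\in B_R(x_0)$,
\[
|\nabla u(x)-\nabla U_\xi(x)|\le C(L)\Big(\frac1R\osc_{y\in B_{4R}(x_0)}(u(y)-\xi\cdot y)+\frac1R+R\|f\|_\infty+\mu(x)\Big)^\gamma.
\]
\end{proposition}

\begin{proof}
By homogeneity we take $L=1$. Let $\eta$ be a cut-off function supported in $B_{4R}(x_0)$, equal to $1$ on $B_{2R}(x_0)$, with $|\nabla\eta|\le C/R$. We test the equations of $u$ and $U_\xi$ with $\eta(u-U_\xi-c)$, where $c=(u-U_\xi)(x_0)$. All gradients are bounded, so
\[
\fint_{B_{2R}(x_0)}D(\nabla u,\nabla U_\xi)\le\frac CR\osc_{B_{4R}(x_0)}(u-U_\xi)+C\fint_{B_{4R}(x_0)}|\ta|.
\]
The last term is at most $C\mu(x)$, and $\osc w_\xi^\per\le C$. It remains to use \eqref{eq:int}, and then Lemma~\ref{l:scales} at $x$ with $\rho\in[R_0,2R_0]$.
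\end{proof}

\section{Existence of the correctors: proof of Theorem~\ref{t:ex}}\label{s:ex}

\paragraph{Estimates.} Let $w$ be a corrector in the direction $\xi$, and $u=\xi\cdot x+w$. Caccioppoli's inequality and sublinearity give
\[
\limsup_{R\to\infty}\fint_{B_R}|\nabla u|^p\le C|\xi|^p.
\]
By Theorem~\ref{t:lip}, $|\nabla u|\le C|\xi|$ on $\R^d$. The first estimate in \eqref{eq:pointwise} follows from \eqref{eq:loc}. If $\xi=0$, there is nothing more to prove. Otherwise we normalize $|\xi|=1$ and let $R\to\infty$ in Proposition~\ref{p:flat}, with $x_0=0$. This gives the second estimate. The remaining assertions follow from the properties of $\mu$.

\paragraph{Existence.} By homogeneity we take $|\xi|=1$. Let $u_R\in U_\xi+W_0^{1,p}(B_R)$ solve $\Div(aA(\nabla u_R))=0$. By minimality, $\fint_{B_R}|\nabla u_R|^p\le C$ for $R\ge1$. Hence $|\nabla u_R|\le C$ on $B_{R/2}$, by Theorem~\ref{t:lip}. Moreover,
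\[
\fint_{B_R}aD(\nabla u_R,\nabla U_\xi)=-\fint_{B_R}\ta A(\nabla U_\xi)\cdot\nabla(u_R-U_\xi)\le C\Big(\fint_{B_R}|\ta|^{p'}\Big)^{1/p'}\underset{R\to\infty}{\longrightarrow}0.
\]
By \eqref{eq:int} and Poincar\'e's inequality, $\fint_{B_R}|u_R-U_\xi|=o(R)$. The Lipschitz bound improves this to $\sup_{B_{R/2}}|u_R-U_\xi|=o(R)$. Proposition~\ref{p:flat}, with radius $R/8$, now gives
\[
|\nabla u_R-\nabla U_\xi|\le C(o(1)+\mu)^\gamma\quad\text{on }B_{R/8}.
\]
By \eqref{eq:loc}, a subsequence of $u_R-u_R(0)$ converges in $C^1_{\rm loc}$ to an entire solution $u$ with $|\nabla u-\nabla U_\xi|\le C\mu^\gamma$. Since $\mu$ tends to zero at infinity, $u-\xi\cdot x$ is a corrector. \qed

\section{Properties of the correctors: proof of Theorem~\ref{t:un}}\label{s:prop}

The case $\xi=0$ is settled by \eqref{eq:pointwise}, so let $|\xi|=1$. Let $u_i=U_\xi+v_i$, $i=1,2$, be given by two correctors. We set
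\[
v=v_1-v_2,\qquad J=a(A(\nabla u_1)-A(\nabla u_2)),\qquad s=\max(|\nabla v_1|,|\nabla v_2|).
\]
Then $\Div J=0$, and $J\cdot\nabla v>0$ wherever $\nabla v\ne0$. By Theorem~\ref{t:ex}, $s$ is bounded, belongs to $L^r$ and tends to zero at infinity.

Let $T_t(z)=\operatorname{sgn}(z)(|z|-t)_+$. For $k\in\Z^d$, the function $z=\delta_kv_i$ tends to zero at infinity. So $T_t(z)$ is Lipschitz with compact support for every $t>0$. We use it to test the equations of $u_i$ and $u_i(\cdot+k)$. We have $\nabla z=\delta_k\nabla u_i$. For bounded $X$ and $Y$, \eqref{eq:basic} gives $(|X|+|Y|)^{p-1}|X-Y|\le CD(X,Y)^{1/2}$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:shift}
\int_{\{|z|>t\}}D(\nabla u_i(\cdot+k),\nabla u_i)\le C\int_{\{|z|>t\}}\big(\ta^2+\ta(\cdot+k)^2\big),
\end{equation}
with $C$ independent of $k$ and $t$.

\paragraph{Case (a).} Here $\ta\in L^2$. We let $t\to0$ in \eqref{eq:shift}, recalling that $\nabla z=0$ a.e.\ on $\{z=0\}$, and then $|k|\to\infty$. Since $\nabla u_i(\cdot+k)\to\nabla U_\xi$ pointwise, Fatou's lemma shows that $D(\nabla U_\xi,\nabla u_i)\in L^1(\R^d)$.

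Define $\psi(x,t)=(|\nabla U_\xi(x)|+t)^{p-2}t$, with $\psi(x,0)=0$. This function is periodic in $x$, and continuous and increasing in $t$. By \eqref{eq:basic},
\[
\psi(\cdot,s)s\in L^1(\R^d)\qquad\text{and}\qquad|J|\le C\psi(\cdot,s).
\]
We split the next integral according to whether $s(x+k)\le s(x)$, and we translate the second part by $k$:
\[
\int\psi(x,s(x))\,s(x+k)\,dx=\int_{\{s(\cdot+k)\le s\}}\psi(\cdot,s)\,s(\cdot+k)+\int_{\{s(\cdot-k)<s\}}\psi(\cdot,s(\cdot-k))\,s.
\]
Both integrands are dominated by $\psi(\cdot,s)s$, and both tend to zero pointwise as $|k|\to\infty$. Hence $J\cdot\nabla v(\cdot+k)$ is integrable and tends to zero in $L^1$.

Finally, we test $\Div J=0$ with $T_t(\delta_kv)$ and let $t\to0$. We obtain
\[
\int_{\R^d}J\cdot\nabla v=\int_{\R^d}J\cdot\nabla v(\cdot+k)\underset{|k|\to\infty}{\longrightarrow}0.
\]
Thus $\nabla v=0$.

\paragraph{Case (b).} Here $p_+<d$. Let $m(t)=|\{|z|>t\}|$. From \eqref{eq:shift}, \eqref{eq:bdd} and the inequalities of Sobolev and H\"older, we get
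\[
t^{p_+}m(2t)^{1-p_+/d}\le Cm(t)^{1-2/q}.
\]
In other words,
\[
m(t)\le Ct^{-b}m(t/2)^\beta,\qquad b=\frac{dp_+}{d-p_+},\qquad\beta=\frac{1-2/q}{1-p_+/d}\in(0,1).
\]
For fixed $k$ we have $z\in L^r$, so $\limsup_{j\to\infty}m(2^{-j}t)^{\beta^j}\le1$. Iterating, we find $m(t)\le Ct^{-b/(1-\beta)}$, uniformly in $k$.

As $|k|\to\infty$, $v_i(\cdot+k)-v_i(k)\to0$ locally uniformly. The bound on $m(1)$ therefore forces $v_i(k)$ to stay bounded, and along a sequence it converges to some $c_i$. By Fatou's lemma, $\{|v_i-c_i|>t\}$ has finite measure for every $t>0$. Since $v_i$ is Lipschitz, $v_i\to c_i$ at infinity. Testing $\Div J=0$ with $T_t(v-c_1+c_2)$ gives $\nabla v=0$.

\paragraph{Case (c).} We follow the bootstrap of \cite[Theorem 2.5]{W}, starting from the exponent $r$. The matrix $B=a^\per A'(\nabla U_\xi)$ is periodic, H\"older continuous and uniformly elliptic. By Taylor's formula,
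\[
-\Div(B\nabla v_i)=\Div g_i,\qquad|g_i|\le C(|\ta|+|\nabla v_i|^2).
\]
By \eqref{eq:AL}, $\nabla v_i\in L^t$ implies $\nabla v_i\in L^{\max(q,t/2)}$. After finitely many steps, $\nabla v_i\in L^q$.

Similarly, $-\Div(B\nabla v)=\Div g$ with $g=J-B\nabla v$. This field is bounded, and $|g|\le C(|\ta|+s)|\nabla v|$ outside a ball. Since $|\ta|+s\in L^q$, $\nabla v\in L^t$ implies $\nabla v\in L^{t_1}$ with $1/t_1=\min(1/2,1/t+1/q)$. After finitely many steps, $\nabla v$ and $J$ belong to $L^2$. Approximating $\nabla v$ in $L^2$ by gradients of test functions gives $\int J\cdot\nabla v=0$, so $\nabla v=0$.

\paragraph{Homogeneity and continuity.} Homogeneity follows from uniqueness. Let $\xi_n\to\xi$. By \eqref{eq:pointwise} and Proposition~\ref{p:known}(i), every subsequence of $\nabla\tw_{\xi_n}$ has a further subsequence that converges locally uniformly. The limit is bounded by $C\mu^\gamma$ and solves the equation for the direction $\xi$. By uniqueness it equals $\nabla\tw_\xi$. The common bound $C\mu^\gamma$ turns local uniform convergence into convergence in $L^r\cap L^\infty$. \qed

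\section{Homogenization: proof of Theorem~\ref{t:hom}}\label{s:hom}

\paragraph{Proof of (i).} Since $M_\eps\nabla u^*\to\nabla u^*$ in $L^p$, Proposition~\ref{p:known} shows that $|\nabla u_\eps^\per|^p$ is equi-integrable as $\eps\to0$. The functions $\ta(\cdot/\eps)$ and $\mu(\cdot/\eps)$ are bounded and tend to zero a.e. As $u_\eps$ and $u^\per_\eps$ are bounded in $W^{1,p}$,
\[
\int_\Omega a\Big(\frac\cdot\eps\Big)D(\nabla u_\eps,\nabla u^\per_\eps)=-\int_\Omega\ta\Big(\frac\cdot\eps\Big)A(\nabla u_\eps^\per)\cdot\nabla(u_\eps-u_\eps^\per)\longrightarrow0.
\]
By \eqref{eq:int}, $\nabla u_\eps-\nabla u^\per_\eps\to0$ in $L^p$. The difference of the fluxes therefore tends to zero in $L^{p'}$, and the conclusions of Proposition~\ref{p:known}(ii) carry over to $u_\eps$. Finally, \eqref{eq:pointwise} gives
\[
|\nabla\tw_{M_\eps\nabla u^*}(\cdot/\eps)|\le C|M_\eps\nabla u^*|\,\mu(\cdot/\eps)^\gamma\longrightarrow0\quad\text{in }L^p(\Omega).
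\]

\paragraph{Proof of (ii).} By Theorem~\ref{t:lip}, $\nabla u_\eps$ is locally bounded, uniformly in $\eps$. Hence $u^*$ is locally Lipschitz and $u_\eps\to u^*$ locally uniformly. The left-hand side of \eqref{eq:cv} is locally bounded, and we conclude by interpolation.

\paragraph{Proof of (iii).} Let $x_0\in\Omega$ be any point of differentiability of $u^*$, and $\xi=\nabla u^*(x_0)$. The function $\widehat u_\eps=u_\eps(\eps\,\cdot)/\eps$ solves \eqref{eq:micro} with right-hand side $\eps f(\eps\,\cdot)$. For small $\rho>0$, we apply Proposition~\ref{p:flat} with $R=\rho/\eps$. For $\eps\le\rho/R_0$ we get
\begin{equation}\label{eq:blow}
|\nabla u_\eps(x)-\nabla U_\xi(x/\eps)|\le C\big(\omega(\rho,\eps)+\mu(x/\eps)\big)^\gamma\qquad\text{for }x\in B_\rho(x_0),
\end{equation}
where $C$ is independent of $\rho$ and $\eps$, and
\[
\omega(\rho,\eps)=\frac1\rho\osc_{y\in B_{4\rho}(x_0)}(u_\eps(y)-\xi\cdot y)+\frac\eps\rho+\rho\|f\|_\infty.
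\]
The limit $\omega(\rho)=\lim_{\eps\to0}\omega(\rho,\eps)$ exists. It tends to zero with $\rho$, because $u^*$ is differentiable at $x_0$.

Now take $x_0=0$. By \eqref{eq:loc}, $\widehat u_\eps-\widehat u_\eps(0)$ is relatively compact in $C^1_{\rm loc}$. Each limit point $u$ solves $\Div(aA(\nabla u))=0$ in $\R^d$. Letting $\eps\to0$ and then $\rho\to0$ in \eqref{eq:blow}, we find $|\nabla u-\nabla U_\xi|\le C\mu^\gamma$. Hence $u-\xi\cdot x$ is a corrector.

\paragraph{Proof of (iv).} Let $\eps_n\to0$ and $x_n\in K$. It suffices to show that the error at $x_n$ tends to zero along a subsequence. We may assume $x_n\to x_0\in K$. Put $\xi=\nabla u^*(x_0)$, $\xi_n=\nabla u^*(x_n)$ and $y_n=x_n/\eps_n$.

Taking weak limits in \eqref{eq:blow} gives $|\nabla u^*-\xi|\le C\omega(\rho)^\gamma$ a.e.\ in $B_\rho(x_0)$. The bound then holds at every point of differentiability in this ball. Thus $\xi_n\to\xi$.

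If $|y_n|\to\infty$, then \eqref{eq:blow} gives $\nabla u_{\eps_n}(x_n)-\nabla U_\xi(y_n)\to0$. We conclude by Proposition~\ref{p:known}(i) and \eqref{eq:pointwise}. Otherwise, a subsequence of $(y_n)$ is bounded. Then $x_0=0\in K$, so Theorem~\ref{t:un} applies. By (iii) and uniqueness, $\nabla u_{\eps_n}(x_n)-\xi-\nabla w_\xi(y_n)\to0$. We conclude by the continuity of $\xi\mapsto\nabla w_\xi$. \qed

\section{The homogenized operator: proof of Theorem~\ref{t:op}}\label{s:op}

\subsection{A preliminary lemma}

\begin{lemma}\label{l:GB}
Let $d=3$, $p\ge2$, $|\xi|=1$, and let $a^\per$ be Lipschitz. Then $|\nabla U_\xi|\in W^{1,4/3}(\T^3)$.
\end{lemma}

\begin{proof}
Take smooth periodic coefficients $b_n\to a^\per$, obtained by mollification, and vectors $\xi_n\in\mathbb Q^3\setminus\{0\}$ converging to $\xi$. Let $u=u_n$ solve
\[
\Div\big(b_n(n^{-2}+|\nabla u|^2)^{(p-2)/2}\nabla u\big)=0,\qquad u-\xi_n\cdot x\ \text{periodic}.
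\]
Then $u$ is smooth, and $\nabla u_n\to\nabla U_\xi$ in $L^p(\T^3)$ by monotonicity. Set $g=|\nabla u|$. The integrals below are taken over $\{g>0\}\subset\T^3$. We show that
\begin{equation}\label{eq:GB}
\int\frac{|\nabla g|^2}g\le C\int g,
\end{equation}
with $C$ independent of $n$. The lemma follows, since $\int|\nabla g|^{4/3}\le(\int|\nabla g|^2/g)^{2/3}(\int g^2)^{1/3}$.

\medskip
\underline{Step 1.} On $\{g>0\}$, let $\nu=\nabla u/g$ and $H=\Div\nu$. Let $K$ be the Gauss curvature of the level surfaces, and write $\nabla g=g_\nu\nu+\nabla_Tg$ with $\nabla_Tg\perp\nu$. We have $(\nu\cdot\nabla)\nu=\nabla_Tg/g$ and
\[
\Div\big(H\nu-(\nu\cdot\nabla)\nu\big)=H^2-\operatorname{tr}\big((\nabla\nu)^2\big)=2K.
\]
Thus $Z=gH\nu-\nabla_Tg$ and $P=|\nabla_Tg|^2/g-Hg_\nu$ satisfy
\[
\Div Z=2Kg-P,\qquad Z\cdot\nabla g=-gP.
\]
The equation reads $H=-\beta g_\nu/g-\partial_\nu\log b_n$, where $\beta=1+(p-2)g^2/(n^{-2}+g^2)\ge1$. Hence
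\begin{equation}\label{eq:P}
P=\frac{\beta g_\nu^2+|\nabla_Tg|^2}g+g_\nu\,\partial_\nu\log b_n\ge\frac{|\nabla g|^2}{2g}-Cg.
\end{equation}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_\tau=\chi(\cdot/\tau)$. Integrating $\Div(\chi_\tau(g)Z)$ and using $-P\le Cg$, we obtain
\begin{equation}\label{eq:GBtau}
\int\chi_\tau(g)P=2\int\chi_\tau(g)Kg-\int\chi_\tau'(g)\,gP\le2\int\chi_\tau(g)Kg+C\int g.
\end{equation}

\underline{Step 2.} We let $\tau\to0$ for fixed $n$. Where $\beta\le3/2$, the inequality $4K\le H^2$ gives
\[
2K_+g\le\frac{\beta^2g_\nu^2}{2g}+C_n\le\frac34P+C_n.
\]
Where $\beta>3/2$, $g$ is bounded from below, and the final inequality holds with a larger $C_n$. Inserting this in \eqref{eq:GBtau} shows that $P$ and $K_+g$ are integrable. By monotone convergence, $K_-g$ is integrable too, and
\begin{equation}\label{eq:GBlim}
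\int P\le2\int Kg+C\int g.
\end{equation}

\underline{Step 3.} Since $\xi_n$ is rational, $u$ induces a smooth map from $\T^3$ to the circle $\R/(\xi_n\cdot\Z^3)$. By Sard's theorem, almost every level set is a closed orientable surface on which $g>0$.

No component of such a surface is a sphere. Indeed, a sphere would lift to $\R^3$ and bound a region there. By the maximum principle, $u$ would be constant in that region, contradicting $g>0$. The coarea formula and the Gauss--Bonnet theorem therefore give $\int Kg\le0$. With \eqref{eq:P} and \eqref{eq:GBlim}, this proves \eqref{eq:GB}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:op}}

By homogeneity and symmetry we assume $|\eta|\le|\xi|=1$. Put $X=\nabla U_\xi$ and $Y=\nabla U_\eta$, which are bounded. The corrector equations give
\[
E:=(A^*(\xi)-A^*(\eta))\cdot(\xi-\eta)=\int_Qa^\per D(X,Y).
\]
If $p\ge2$, or if (A4) holds, \eqref{eq:basic} gives $|A(X)-A(Y)|^2\le CD(X,Y)$. Hence $|A^*(\xi)-A^*(\eta)|^2\le CE$, which implies the second inequality in \eqref{eq:strong}. It remains to prove that $E\ge c|\xi-\eta|^2$.

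\paragraph{Case (c).} By compactness of the unit sphere, $|X|\ge c$. So $D(X,Y)\ge c|X-Y|^2$, and we conclude by Jensen's inequality.

\paragraph{Case (a).} We first show that, for any $p\ge2$ and $\zeta\in\R^d$, there is a periodic field $j$ with
\begin{equation}\label{eq:j}
\Div j=0,\qquad\int_Qj=\zeta,\qquad|j|\le C|\zeta|\,|\nabla U_\xi|.
\end{equation}
Since $A^*(\xi)\cdot\xi\ge\lambda^{-1}$, we can write $\zeta=tA^*(\xi)+\zeta'$ with $\zeta'\perp\xi$ and $|t|+|\zeta'|\le C|\zeta|$. Take
\[
j=t\,a^\per A(\nabla U_\xi)+(\zeta'\otimes\xi-\xi\otimes\zeta')\nabla U_\xi.
\]
The second term is divergence-free because the matrix is constant and skew-symmetric, and its mean is $\zeta'$. This proves \eqref{eq:j}.

Now let $\zeta=\xi-\eta$. For $p\le4$ we have $|X|\le C|X|^{(p-2)/2}$. Hence
\[
|\zeta|^2=\int_Qj\cdot(X-Y)\le C|\zeta|\int_Q|X|^{(p-2)/2}|X-Y|\le C|\zeta|E^{1/2}.
\]

\paragraph{Case (b).} Adding dummy variables, we may assume $d=3$. Suppose that $E_n/|\xi_n-\eta_n|^2\to0$ for some sequences with $|\eta_n|\le|\xi_n|=1$. We may assume that $\xi_n\to\xi$ and that $(\xi_n-\eta_n)/|\xi_n-\eta_n|\to\zeta$, with $|\zeta|=1$.

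Let $g=|\nabla U_\xi|$ and $O=\{g>0\}\subset\T^3$. Since $\nabla U_{\xi_n}\to\nabla U_\xi$ uniformly, the periodic functions
\[
\phi_n=\frac{w^\per_{\xi_n}-w^\per_{\eta_n}}{|\xi_n-\eta_n|}
\]
satisfy $\nabla\phi_n\to-\zeta$ in $L^2_{\rm loc}(O)$. After subtracting a constant on each component of $O$, they converge to a function $\phi:O\to\R$ with $\nabla\phi=-\zeta$.

Let $j$ satisfy \eqref{eq:j}, and let $\phi^N=\max(-N,\min(\phi,N))$. By Lemma~\ref{l:GB}, $\chi_\tau(g)\phi^N$ belongs to $W^{1,1}(\T^3)$. As $j$ is bounded, we can test $\Div j=0$ with this function. We obtain
\[
\Big|\int_{\{|\phi|<N\}}\chi_\tau(g)\,j\cdot\zeta\Big|\le CN\int_{\{\tau<g<2\tau\}}|\nabla g|\underset{\tau\to0}{\longrightarrow}0.
\]
Letting $N\to\infty$ gives $\int_Oj\cdot\zeta=0$. But $j$ vanishes outside $O$, so this integral equals $|\zeta|^2=1$, a contradiction.

\paragraph{Regularity of $u^*$.} Consider operators that satisfy \eqref{eq:strong}, vanish at the origin and are $C^1$ away from it. For bounded $f$, solutions satisfy interior $C^{1,\alpha}$ estimates whose constants depend on the operator only through \eqref{eq:strong} \cite{DiB,T}.

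For $d=1$, $A^*$ is such an operator. For $d\ge2$, we average $\xi\mapsto S^TA^*(S\xi)$ against a smooth approximate identity in $S\in SO(d)$. This preserves homogeneity and \eqref{eq:strong}, and produces operators that are smooth away from the origin. By monotonicity, the solutions of the corresponding Dirichlet problems converge to $u^*$ in $W^{1,p}(\Omega)$. Hence $u^*\in C^{1,\alpha}_{\rm loc}(\Omega)$. \qed

\appendix
\section{Classical estimates}\label{s:app}

\paragraph{Algebraic inequalities.} With $S=|X|+|Y|$, we have
\begin{equation}\label{eq:basic}
cS^{p-2}|X-Y|^2\le D(X,Y)\le CS^{p-2}|X-Y|^2,\qquad|A(X)-A(Y)|\le CS^{p-2}|X-Y|.
\end{equation}
Considering $p\ge2$ and $p<2$ separately, and using $|X-Y|\le S$, we deduce that
\begin{equation}\label{eq:bdd}
|X-Y|^{p_+}+|A(X)-A(Y)|^{p_-/(p_--1)}\le C(L)\,D(X,Y)\qquad\text{if }S\le L.
\end{equation}
For vector fields $X$ and $Y$, \eqref{eq:basic} and H\"older's inequality give
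\begin{equation}\label{eq:int}
\fint|X-Y|^p\le C(L)\Big(\fint D(X,Y)\Big)^{p/p_+}\qquad\text{if }\fint S^p\le L.
\end{equation}

\paragraph{Interpolation.} On a fixed ball or cube,
\begin{equation}\label{eq:interp}
\|F\|_\infty\le C\|F\|_{L^1}^{\frac\alpha{d+\alpha}}\|F\|_{C^{0,\alpha}}^{\frac d{d+\alpha}},\qquad\|\nabla F\|_\infty\le C\|F\|_\infty^{\frac\alpha{1+\alpha}}\|F\|_{C^{1,\alpha}}^{\frac1{1+\alpha}}.
\end{equation}

\paragraph{Local regularity.} Let $u$ solve $-\Div(bA(\nabla u))=f$ in a ball $B_{2t}$, where $b$ is $a$ or $a^\per$ and $f$ is bounded. Put
\[
N=\Big(\fint_{B_{2t}}|\nabla u|^p\Big)^{1/p}+(t\|f\|_\infty)^{1/(p-1)}.
\]
For $t\le t_0$, we have \cite{Lie,Man}
\begin{equation}\label{eq:loc}
\sup_{B_t}|\nabla u|+t^\alpha[\nabla u]_{C^{0,\alpha}(B_t)}\le C(t_0)N.
\end{equation}
There is $\delta>0$ such that, for all $t>0$ \cite[Section 6.4]{G},
\begin{equation}\label{eq:meyers}
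\Big(\fint_{B_t}|\nabla u|^{p+\delta}\Big)^{1/(p+\delta)}\le CN.
\end{equation}

\paragraph{Linear periodic equations.} Let $B$ be a periodic, H\"older continuous and uniformly elliptic matrix field, and let $1<t,t_1<\infty$. The $L^{t_1}$ estimate of \cite[Theorem A]{AL91} and the interior Lipschitz estimate of \cite{AL87} imply that
\begin{equation}\label{eq:AL}
-\Div(B\nabla z)=\Div g\ \text{ in }\R^d,\quad\nabla z\in L^t\cap L^\infty,\quad g\in L^{t_1}\cap L^\infty\quad\Longrightarrow\quad\nabla z\in L^{t_1}.
\end{equation}

\end{document}
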